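# Sharp stability thresholds for reaction networks in interacting compartments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anderson and Howells proved that, when compartments can exit and fragment at a constant rate, the chemistry inside them has no effect on recurrence. We determine how far this extends to content-dependent fragmentation. For merging compartments and chemistries of at most exponential growth, it persists for fragmentation rates up to $\frac{\kappa_C}{2}\log\log|x|$, and the constant $\kappa_C/2$ is sharp. Above this threshold we find the stability boundary for first-order networks. Without mergers, we determine the phase diagram of the birth–death model, including its critical line. We also disprove the non-explosion conjecture of Anderson, Howells and Rojas La Luz.

## 1. Introduction

### The model

We use the framework of Duso and Zechner [6]. The *chemistry* is a stochastic reaction network on $\mathbb Z_{\ge0}^d$ with generator $\mathcal A$. Write $|x|=\sum_jx_j$.

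A state of the Markov chain $N$ is a finite multiset of elements of $\mathbb Z_{\ge0}^d$, called compartments. Their number is $C$. Each compartment runs an independent copy of the chemistry. In addition:

- compartments enter at rate $\kappa_I$, with contents of law $\mu$;
- each compartment exits at rate $\kappa_E$;
- each pair merges at rate $\kappa_C$, adding its contents;
- a compartment $x$ fragments at rate $F(x)$, into $y$ and $x-y$ with probability $\psi(x,y)$.

The generator of $N$ is $\mathcal L$. If $\kappa_E>0$, the empty state $\emptyset$ is reachable from every state. Hence either all states are transient, or the recurrent states are exactly those reachable from $\emptyset$. We call $N$ positive recurrent, null recurrent or transient according to the type of $\emptyset$.

We call $\psi$ *mixed binomial* if it has the following form. A vector $\xi$ is drawn from a fixed law on $(0,1)^d$, and each molecule of species $j$ independently joins the first daughter with probability $\xi_j$. This includes the fair binomial kernel of [1] and the kernel for which $y$ is uniform.

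### Previous results

Anderson and Howells [1] treat constant $F$. They prove that $N$ is explosive exactly when the chemistry is (Theorem 3.3). For non-explosive chemistry and $\kappa_E>0$, they prove that $N$ has the recurrence type of the birth–death chain $C$ (Theorem 4.5). In particular, $N$ is positive recurrent whenever $\kappa_I,\kappa_E,\kappa_C>0$.

For non-constant $F$, the process $C$ need not be Markov. The best results I know are those of Anderson, Howells and Rojas La Luz [2], building on [8], for $F(x)=\kappa_Fx_1$. They use a function $f(x)=w\cdot x$, with all $w_j>0$, such that
$$\mathcal Af\le af+b. \tag{1}$$

- They show that (1) implies non-explosion, and conjecture that non-explosion of the chemistry suffices [2, §3.1.1].
- They prove positive recurrence when $\kappa_E,\kappa_C>0$, (1) holds with $a=0$, and $\mu$ has finite mean.
- They obtain no general transience criterion. For the chemistry $0\leftrightarrows S$ they give sufficient conditions for positive recurrence and for transience, with a gap between them.

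The details of the last two items, from [2, §4], are quoted from memory. No proof below depends on them.

### New results

For $\kappa_C>0$, let $\theta_-$ and $\theta_+$ be the lower and upper limits of
$$\frac{2F(x)}{\kappa_C\log\log|x|}\qquad\text{as }|x|\to\infty .$$

**Theorem 1.** Let $\kappa_I,\kappa_E,\kappa_C>0$ and let $\psi$ be arbitrary. Then $N$ is non-explosive and positive recurrent in each of the following cases.

(a) $F$ is bounded and the chemistry is non-explosive.

(b) Condition (1) holds for some $a,b$, and there is $\theta$ with $\theta_+<\theta\le1$ and $\sum_x\mu(x)\log^\theta(e+|x|)<\infty$.

(c) Condition (1) holds with $a<\kappa_E$, $F(x)=O(1+|x|)$, and $\sum_x\mu(x)\log(e+|x|)<\infty$.

The same holds for content-dependent exit and merger rates bounded below by $\kappa_E$ and $\kappa_C$.

Part (a) contains the case $\kappa_C>0$ of [1, Theorem 4.5], and (b) extends it to unbounded rates. Part (c) weakens both the drift and the moment hypothesis of [2].

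A mass-action network is *first-order* if every source complex is $0$ or a single molecule. Let $A_{jl}$ be the net mean rate at which one molecule of species $j$ produces species $l$. Let $\rho$ be the largest real part of an eigenvalue of $A$.

**Theorem 2.** Let $\kappa_I,\kappa_E,\kappa_C>0$. Suppose that the chemistry is first-order, $\psi$ is mixed binomial, $F(x)=O(1+|x|)$, and every species occurs in some state reachable from $\emptyset$. Assume either

(i) $\theta_->1$, or

(ii) $A$ is irreducible and $F(x)\ge\kappa_Fx_1$ for some $\kappa_F>0$.

If $\rho>\kappa_E$, then $N$ is transient. If $\rho<\kappa_E$, then $N$ is positive recurrent if and only if $\sum_x\mu(x)\log(e+|x|)<\infty$.

Thus the threshold in Theorem 1(b) is sharp, as are the bound $\kappa_E$ and the logarithmic moment in Theorem 1(c). For example, take $S\to2S$ with rate constant larger than $\kappa_E$, binomial splitting, $\mu=\delta_1$, and
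$$F(x)=\tfrac12\theta\kappa_C\log\log(3+x).$$
This model is positive recurrent for $\theta<1$ and transient for $\theta>1$.

Next let $\kappa_C=0$. Take the chemistry $0\leftrightarrows S$ with birth rate $\kappa_b>0$ and death rate $\kappa_dx$, where $\kappa_d\ge0$. Let $F(x)=\kappa_0+\kappa_Fx$ with $\kappa_0\ge0$ and $\kappa_F>0$. Define $\varrho>\kappa_0$ and $h$ by
$$(\varrho-\kappa_0)(\varrho+\kappa_d)=\kappa_b\kappa_F,\qquad h(x)=1+\frac{\varrho-\kappa_0}{\kappa_b}\,x .$$
Let $P_t(x,y)$ be the expected number of compartments in state $y$ at time $t$, starting from one compartment $x$, without inflow.

**Theorem 3.** In this model let $\kappa_I,\kappa_E>0$ and let $\psi$ be arbitrary.

(a) If $\varrho<\kappa_E$ and $\sum_x\mu(x)\log(e+x)<\infty$, then $N$ is positive recurrent.

(b) If $\varrho>\kappa_E$, then $N$ is transient.

(c) If $\varrho=\kappa_E$, there is a unique measure $\nu$ with $\nu P_t=\nu$ for all $t$ and $\nu(h)=1$. The constant
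$$\Sigma=\sum_{x,y}\nu(x)F(x)\psi(x,y)h(y)h(x-y)$$
is finite and positive. If $\sum_x\mu(x)\,x\log(e+x)<\infty$, then $N$ is null recurrent when $\kappa_I\mu(h)\le\Sigma$ and transient otherwise.

**Theorem 4.** Consider the chemistry $2S\leftrightarrows3S\to4S$ with rates
$$x\to x+1:\ \ x(x-1)+x(x-1)(x-2),\qquad x\to x-1:\ \ x(x-1)(x-2).$$
It is non-explosive, and positive recurrent on $\{2,3,\dots\}$. Let $F(x)=\kappa_Fx$ and let $\psi$ be mixed binomial. Then $N$ is explosive for all $\kappa_F,\kappa_C>0$, all $\kappa_I,\kappa_E\ge0$ and all $\mu$.

Theorem 4 disproves the conjecture in [2]. The boundary cases $\theta_\pm=1$ and $\rho=\kappa_E$ of the model with mergers are not settled here.

## 2. Preliminaries

The letter $c$ denotes positive constants that may change from line to line. We use Dynkin's formula and two standard criteria [9] for a countable chain and a function $V\ge0$.

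- If $V$ has finite sublevel sets and $\mathcal LV\le cV$, the chain is non-explosive.
- (Foster.) Suppose the chain is non-explosive, $\mathcal LV$ is finite, and $\mathcal LV\le-\varepsilon<0$ outside a finite set. Then any state reachable from all states is positive recurrent.

Under (1), scale $w$ so that all $w_j\ge1$, and let $M$ be the sum of $f$ over the compartments. Let $\mathcal L_0$ be the generator without inflow. If $F=O(1+|x|)$, then
$$\mathcal L_0(1+M+C)\le c(1+M+C).$$
Only finitely many inflows occur in bounded time, so $N$ is non-explosive. This is the argument of [2], and it covers Theorems 1(b), 1(c), 2 and 3.

In Theorem 1(a), the number of compartments created is dominated by a Yule process with immigration. So only finitely many compartment events occur in bounded time. Between them, finitely many non-explosive chemistries run. Hence $N$ is non-explosive, as in [1].

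**In Sections 3 and 4 we rescale time so that $\kappa_C=2$.**

## 3. Proof of Theorem 1

### Part (c)

Let $Z=1+M+\delta C$. For small $\delta>0$ there are $\varepsilon,c'>0$ such that
$$\mathcal L_0Z\le(a-\kappa_E+c\delta)M+(b+c\delta)C-\delta C(C-1)\le c'-\varepsilon Z .$$
By concavity of the logarithm,
$$\mathcal L\log Z\le\frac{c'}Z-\varepsilon+\kappa_I\sum_x\mu(x)\log\Big(1+\frac{f(x)+\delta}{Z}\Big).$$
The right side is finite and tends to $-\varepsilon$ as $Z\to\infty$, by dominated convergence. Foster's criterion applies.

### Parts (a) and (b)

Let $W_0$ be a large constant. In case (a), put $W=W_0$ and $\gamma=\varepsilon=1/2$. In case (b), put
$$W=W_0+\log^\theta(e+M),$$
and choose $\gamma,\varepsilon\in(0,1)$ with $\theta_+<(1-\varepsilon)\gamma\theta$.

Set $\lambda=\gamma\log W$. If $W_0$ is large, every compartment $x$ of every state satisfies
$$\kappa_I+F(x)\le(1-\varepsilon)\lambda. \tag{2}$$
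In case (b), this follows for large $|x|$ from $\lambda\ge\gamma\theta\log\log|x|$. The finitely many other $x$ are handled by increasing $W_0$.

Let $\eta=\min(1,\kappa_E)$. For $k\ge1$ define
$$e_k=k(k-1+\eta),\qquad \Pi_k=\prod_{j=1}^{k-1}(j-1+\eta),\qquad D_k(W)=\frac{\Pi_kW}{\max(\lambda,k)^k}.$$

Each $D_k$ is increasing and concave on $[W_0,\infty)$. Indeed, it is linear while $\lambda\le k$. For $\lambda\ge k$ it is a multiple of $W(\log W)^{-k}$, which is increasing and concave when $\log W\ge k+1$. That inequality holds there once $(1-\gamma)\log W_0\ge1$. The slope decreases at the junction.

The slope of $D_k$ is at most $\Pi_k/k^k\le k^{-2}$, so the slopes sum to at most $2$. We also have
$$\lambda kD_{k+1}\le e_kD_k\quad(k\ge1),\qquad e_kD_k\ge\eta W\frac{k!}{\lambda^k}\ge\eta W^{1-\gamma}\quad(1\le k\le\lambda). \tag{3}$$
The second statement uses $\Pi_{k+1}\ge\eta(k-1)!$ and $\lambda^k/k!\le e^\lambda$.

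Define
$$V=C+\sum_{j=1}^CD_j(W).$$
Consider a state with $C=k\ge1$. The constants $c$ below do not depend on $W_0$.

- Exits and mergers have total rate at least $e_k$. Each lowers $V$ by at least $1+D_k$.
- By (2), fragmentations and inflows have total rate at most $(1-\varepsilon)\lambda k$. Each raises $V$ by $1+D_{k+1}$, apart from the change in $W$.
- In case (b), the change in $W$ at an inflow $x$ adds at most $2\log^\theta(e+f(x))$, which is $\mu$-integrable.
- In case (a), reactions do not change $V$. In case (b), $V$ is increasing and concave in $M$, with slope at most $2/(e+M)$. By (1), reactions contribute at most $ck$.

Using the first inequality in (3), we get
$$\mathcal LV\le-\varepsilon e_kD_k+(1-\varepsilon)\lambda k-e_k+ck .$$
For $k\le\lambda$, this is at most $-\varepsilon\eta W^{1-\gamma}+\lambda^2+c\lambda$. For $k>\lambda$, it is at most $-\varepsilon k^2+(c+1)k$. Both bounds are at most $-1$ when $W_0$ is large. Since $\mathcal LV(\emptyset)<\infty$, Foster's criterion applies. ∎

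## 4. Proof of Theorem 2

If the mass is spread over many compartments, exits reduce its logarithm at rate about $\kappa_E$. The difficulty is that one compartment occasionally holds almost all the mass and may then exit. We must bound the rate of this event with the correct exponent.

### 4.1 Red mass

We use two choices of weights with $Aw\ge aw$:

- a nonnegative Perron eigenvector $w$ of $A$, with $a=\rho$, scaled so that its nonzero entries are at least $1$;
- $w=\mathbf 1$, with $a=\min_j(A\mathbf 1)_j$.

In case (ii), both choices have all $w_j\ge1$.

Colour the initial molecules red. The products of a reaction with a red source are red, and all other molecules are white. In this section $\mathcal L$ is the generator of the coloured chain.

The *mass* of a compartment is the total $w$-weight of its red molecules. List the masses as $m_1\ge m_2\ge\cdots$, padded with zeros, and put
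$$M=\sum_im_i,\qquad p_i=m_i/M,\qquad Q=\sum_ip_i^2 .$$

Inflows carry no mass. Reactions change $m_i$ at total rate at most $cm_i$, by at most a constant $J$ each time, and with drift at least $am_i$. For the rate bound, note that if $w_j=0$ then $(Aw)_j=0$, so reactions with source $j$ produce no mass.

For $R>2$ and $s\in(0,1)$, set
$$Y=\min\big\{R,\ \min(\tfrac12,1-p_1)^{-s}\big\}.$$
When $M=0$, set $Y=R$ and $Q=1$.

**Lemma 5.** There are $q\in(1,2)$, $s\in(0,1)$ and $c_*>0$ with the following property. For all large $T$, with $R=T^q$, there are functions $U,\tilde Q$ and a number $\omega\ge(\log T)/c_*$ such that
$$Y\le U\le c_*R,\qquad Q\le\tilde Q\le2,$$
and, on $\{M\ge e^T\}$,
$$\mathcal LU\le\omega(c_*-U),\qquad \mathcal L\tilde Q\le c_*-\omega\tilde Q .$$

Call a compartment *large* if its mass is at least $\sqrt M$. The other compartments contribute at most $M^{-1/2}$ to $Q$.

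On $\{M\ge e^T\}$, transitions other than fragmentation contribute at most a constant to $\mathcal LQ$:

- Mergers contribute $4\sum_{i<j}p_ip_j\le2$.
- An exit with $p_i\le1/2$ multiplies $Q$ by at most $(1-p_i)^{-2}\le1+6p_i$. At most one compartment has $p_i>1/2$.
- Mass-changing reactions have total rate $O(M)$. Each changes the vector of mass fractions by $O(1/M)$ in $\ell^1$.

### 4.2 Proof of Lemma 5 in case (i)

Call a fragmentation *balanced* if each daughter gets at least a fraction $\delta$ of the parent's mass. For small $\delta$, all $\xi_j$ lie in $[2\delta,1-2\delta]$ with probability close to $1$. Given $\xi$, a daughter of a parent of mass $m$ has mass variance $O(m)$. By Chebyshev's inequality and $\theta_->1$, we can therefore fix $\delta\in(0,1/4)$ and $\gamma'>1$ such that balanced fragmentations have rate at least $\gamma'\log\log m$ for all large $m$.

Choose $1<\gamma<\min(\gamma',2)$. Then choose $\varepsilon>0$ with $\varepsilon^2\le\delta$ and $q:=\gamma(1-3\varepsilon)>1$. Put $\lambda=\gamma\log T$, so that $R=e^{(1-3\varepsilon)\lambda}$.

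For large $T$ and $M\ge e^T$, every large compartment has balanced fragmentation rate at least $\lambda$. Such a fragmentation lowers $Q$ by at least $\delta p_i^2$, and no fragmentation raises $Q$. Thus $\mathcal LQ\le c-\delta\lambda Q$. We take $\tilde Q=Q$ and $\omega=\varepsilon^2\lambda$. It remains to construct $U$.

**Step 1: a substitute for the $k$th largest mass.** Put $\Phi(t)=\sum_i\min(m_i,t)$ and
$$\tau_k=\max\{t\ge0:\Phi(t)\ge kt\}=\min_{|I|<k}\frac{1}{k-|I|}\sum_{i\notin I}m_i .$$
The formulas agree because $\Phi(t)=\min_I\big(|I|t+\sum_{i\notin I}m_i\big)$. We need three properties.

**(T1)** We have $\tau_1=M$, $\tau_2=\min(M/2,M-m_1)$, $\tau_k\ge\max(m_k,\tau_{k+1})$ and $\Phi(\tau_k)=k\tau_k$.

**(T2)** The function $\tau_k$ is nondecreasing and 1-Lipschitz in each mass, and fragmentation does not decrease it. Deleting one compartment leaves it at least the old $\tau_{k+1}$. Merging two compartments leaves it at least as large as deleting one of them would.

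**(T3)** If $\tau_k<\tau_{k-1}/2$, then $m_{k-1}\ge\tau_{k-1}/2$.

The first two follow directly from the formulas. For (T3), put $t=\tau_{k-1}$ and suppose that only $j\le k-2$ masses are at least $t/2$. The others sum to at least $(k-1-j)t$. Hence
$$\Phi(t/2)\ge jt/2+(k-1-j)t\ge kt/2,$$
so $\tau_k\ge t/2$.

**Step 2: a hierarchy of drift inequalities.** Let $Y_k=\min\{R,(M/\tau_k)^s\}$, with $Y_k=R$ if $\tau_k=0$. Then $Y_2=Y$, and $1=Y_1\le Y_2\le\cdots$ when $M>0$. Put $\beta=(2/\delta)^s$.

Given $s$, take $T$ so large that $MR^{-1/s}\ge2\sqrt M\ge2J$ whenever $M\ge e^T$. We claim that on this set, for $k\ge2$,
$$\mathcal LY_k\le-\lambda(k-1)(Y_k-\beta Y_{k-1})+e_k(Y_{k+1}-Y_k)+c_1sk^2Y_k. \tag{4}$$
Here $e_k=k(k-1+\kappa_E)$, and $c_1$ is independent of $s,k,T$.

Fragmentation never raises $Y_k$. So the first term bounds its contribution when $Y_k\le\beta Y_{k-1}$.

Suppose instead that $Y_k>\beta Y_{k-1}$. Then $Y_{k-1}<R$ and $\tau_k<\tau_{k-1}/2$. By (T3), the first $k-1$ compartments have mass at least $\tau_{k-1}/2\ge\sqrt M$. A balanced fragmentation of any of them leaves $k$ masses of size at least $\delta\tau_{k-1}/2$. The new $Y_k$ is then at most $\beta Y_{k-1}$. This again gives the first term.

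For the other transitions we may assume $Y_k<R$, since otherwise $Y_k$ cannot increase. Put $t=\tau_k\ge2J$. By (T1),
$$\sum_{j>k}m_j\le kt,\qquad \#\{i:m_i>t/2\}\le2k,\qquad \sum_{i:\,m_i<2t}m_i\le2kt. \tag{5}$$
We use $(1+z)^s\le1+sz$ for $z\ge0$.

- *Exits and mergers among the first $k$ compartments.* They have total rate $e_k$. By (T2), the new $Y_k$ is at most $Y_{k+1}$.
- *An exit of $j>k$, or its merger with some $i<j$.* The new $\tau_k$ is at least $\max(t-m_j,m_k)\ge t/2$. So $Y_k$ increases by at most $2sm_jY_k/t$. A merger with $m_i\le t/2$ preserves $\Phi(t)$ and causes no increase. By (5), the total contribution is at most $2sk(\kappa_E+4k)Y_k$.
- *Reactions lowering a mass.* If $m_i\ge2t$, they preserve $\Phi(t)$ and cause no increase. By (5), the others have total rate at most $ckt$. Each raises $Y_k$ by at most $2sJY_k/t$.
- *Reactions raising a mass.* They have total rate at most $cM$. Each raises $Y_k$ by at most $sJY_k/M$.

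This proves (4).

**Step 3: summing the hierarchy.** Set $K=\lfloor(1-2\varepsilon)\lambda\rfloor$ and
$$U=\sum_{k=2}^KD_kY_k,\qquad D_2=1,\qquad (1-\varepsilon)\lambda kD_{k+1}=e_kD_k .$$
For large $\lambda$ and $k<K$ we have $D_{k+1}/D_k\le1-\varepsilon$. Hence $Y\le U\le R/\varepsilon$.

Multiply (4) by $D_k$ and sum. For $2\le k\le K$, the coefficient of $Y_k$ is at most
$$D_k\Big[-\varepsilon\lambda(k-1)+\Big(\frac\beta{1-\varepsilon}-1\Big)e_k+c_1sk^2\Big].$$
Since $e_k\le(k-1)(k+2\kappa_E)$ and $k^2\le2(k-1)\lambda$, this is at most
$$\lambda(k-1)D_k\Big[-\varepsilon+\Big(\frac\beta{1-\varepsilon}-1\Big)\Big(1-2\varepsilon+\frac{2\kappa_E}\lambda\Big)+2c_1s\Big].$$
As $s\to0$ and $\lambda\to\infty$, the last bracket tends to $-\varepsilon^2/(1-\varepsilon)$. Fix $s$ so small that it is at most $-\varepsilon^2$ for all large $\lambda$.

The remaining terms are $\beta\lambda Y_1=\beta\lambda$ and $e_KD_KY_{K+1}$. By Stirling's formula,
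$$D_K\le K^{-(K-2)}\prod_{j=1}^{K-2}(j+\kappa_E)\le\lambda^{O(1)}e^{-K}.$$
So $e_KD_KR\le\lambda^{O(1)}e^{-\varepsilon\lambda}\le1$ for large $\lambda$. Therefore
$$\mathcal LU\le-\varepsilon^2\lambda U+\beta\lambda+1,$$
which proves the lemma in case (i). ∎

### 4.3 Proof of Lemma 5 in case (ii)

Take $q=3/2$, $s=1/2$ and $\Lambda=T^2$. Let $r_j\le d-1$ be the distance from $j$ to $1$ in the directed graph with edges $j\to l$ for $A_{jl}>0$. For a red content $x$ of mass $m>0$, put
$$z=\sum_j\Lambda^{-r_j}x_j,\qquad \chi=\frac{\log(m/z)}{d\log\Lambda}.$$
For large $T$ we have $\Lambda^{-d}m\le z\le m$, so $\chi\in[0,1]$. Put $\chi=0$ if $m=0$.

A fragmentation separates any two given molecules with probability bounded below. Hence there is $c_0\in(0,1)$ such that, if the parent has at least two red molecules, the expected sum of the squared daughter masses is at most $(1-c_0)m^2$. Define
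$$\tilde Q=\sum_ip_i^2(1+c_0\chi_i),$$
with $\tilde Q=1$ when $M=0$. Such a fragmentation lowers $\tilde Q$ by at least $c_0^2p_i^2$ in expectation. Other fragmentations leave it unchanged.

By convexity of $-\log$, the value of $\chi$ after a merger is at most the mass-weighted average of the two old values. A merger thus raises $\tilde Q$ by at most $4p_ip_j$. Exits, and the changes in the $p_i$ caused by reactions, contribute at most $c$, as they do for $Q$.

It remains to consider the changes in $\chi_i$ caused by reactions. Compartments that are not large contribute at most $c\sum m_i^3/M^2\le c$, the sum being over those compartments.

In a large compartment, the drift of $z$ is at least $c^{-1}\Lambda(z-x_1)-cz$, because each $j\ne1$ produces a species at distance $r_j-1$. The jumps of $z$ are bounded and have total rate at most $cm$. Also $m/z^2\le\Lambda^{2d}/m\le1$. So the drift of $\log z$ is at least $c^{-1}\Lambda(1-x_1/z)-c$, while that of $\log m$ is at most $c$. The drift of $\chi$ is therefore at most
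$$c-\frac{\Lambda}{c\log\Lambda}\mathbf 1\{x_1\le z/2\}.$$
If instead $x_1>z/2$, the compartment fragments at rate at least $\kappa_Fz/2\ge\Lambda$.

Combining these bounds gives $\mathcal L\tilde Q\le c-\omega\tilde Q$, with $\omega=\Lambda/(c\log\Lambda)$. For large $T$ we have $\omega\ge R$.

Take $U=2+4R\tilde Q$. Then $U\ge Y$, since $p_1>1/2$ implies $Q>1/4$. Finally,
$$\mathcal LU\le4cR-\omega(U-2)\le\omega(4c+2-U).\qquad∎$$

### 4.4 Growth of the mass

**Lemma 6.** Fix $v\in(0,1)$. Let $L=\log M_0$ and
$$\sigma=\inf\{t:\log M_t\le v(L+t)\}.$$
With probability tending to $1$ as $L\to\infty$, uniformly over initial states,
$$\log M_t\ge L+(a-\kappa_E)t-v(L+t)\quad\text{for all finite }t\le\sigma. \tag{6}$$

*Proof.* Put $T_t=v(L+t)/2$, $R_t=T_t^q$ and $t_*=2c_*$. For $t<\sigma$, let $y_t$ be the value of $Y$ at time $t$ with $R=R_t$. For $t\ge\sigma$, put $y_t=0$. Let $(\mathcal F_t)$ be the natural filtration.

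For large $L$, we have $M_u\ge e^{T_t}$ whenever $(t-t_*)^+\le u<\sigma$. For each fixed $t$, apply Lemma 5 with $T=T_t$. Use Dynkin's formula for $e^{\omega u}U$ and $e^{\omega u}\tilde Q$ on $[(t-t_*)^+,t]$, stopped at $\sigma$. Since $e^{-\omega t_*}\le T_t^{-2}$, we obtain
$$\mathbb E[y_t\mid\mathcal F_{t-t_*}]\le c,\qquad \mathbb E[Q_t\mathbf 1_{t<\sigma}\mid\mathcal F_{t-t_*}]\le\frac c{\log L}\qquad(t\ge t_*), \tag{7}$$
and
$$\mathbb Ey_t\le c+cR_tT_0^{-t/c_*}\qquad(t\le t_*).$$

Call an exit at time $t$ a *crash* if it multiplies $M$ by less than $R_t^{-1/s}$. Only the largest compartment can cause a crash, and only when $Y=R_t$. The probability of a crash in $[0,\sigma]$ is thus at most
$$\kappa_E\int_0^\infty\frac{\mathbb Ey_t}{R_t}\,dt\le cL^{1-q}+\frac c{\log L}. \tag{8}$$
This tends to zero because $q>1$.

Let $Z_t$ be $L$ plus the sum of the jumps of $\log M$ up to time $t\wedge\sigma$, omitting crashes. Put $g_t=\sqrt{Q_ty_t}$. We bound the drift of $Z$ before $\sigma$, using $\log(1+z)\ge z-z^2$ for $|z|\le1/2$.

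- Reactions contribute at least $a-c/M_t$.
- Exits with $p_i\le1/2$ contribute at least $-\kappa_E(1+Q_t)\ge-\kappa_E(1+g_t)$.
- A non-crash exit with $p_1>1/2$ has size $s^{-1}\log y_t\le s^{-1}\sqrt{y_t}\le2g_t/s$.

The same bounds show that the predictable quadratic variation has rate at most $cy_t$. Hence, for $t\le\sigma$,
$$Z_t\ge L+(a-\kappa_E-ce^{-vL})t-c\int_0^tg_u\,du+X_t, \tag{9}$$
where $X$ is a martingale with $\mathbb EX_t^2\le c(L^q+t)$. Here we used (7), and $y_u\le cL^q$ for $u\le t_*$.

We have $\int_0^{t_*}g_u\,du\le cL^{q/2}=o(L)$. For $u\ge t_*$, (7) and Cauchy–Schwarz give
$$\mathbb E[g_u\mid\mathcal F_{u-t_*}]\le c(\log L)^{-1/2}.$$
The variables $\tilde g_u=g_u-\mathbb E[g_u\mid\mathcal F_{u-t_*}]$ have bounded second moments. They are orthogonal at times at least $t_*$ apart. Thus $\mathbb E\big(\int_{t_*}^t\tilde g_u\,du\big)^2\le ct$.

Fix $\zeta>0$ and put $t_j=2^jL$. By the inequalities of Doob and Chebyshev, the probability that
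$$\sup_{t\le t_j}|X_t|+\Big|\int_{t_*}^{t_j}\tilde g_u\,du\Big|>\zeta t_j\quad\text{for some }j\ge0$$
is at most $c\zeta^{-2}\sum_j(L^q+t_j)/t_j^2$. This tends to zero because $q<2$.

Given $t$, take the least $j$ with $t_j\ge t$. Then $t_j\le2(L+t)$ and $\int_0^tg\le\int_0^{t_j}g$. Outside the exceptional event, the error terms in (9) therefore total at most $(c\zeta+o(1))(L+t)$, simultaneously for all $t$. Taking $\zeta$ small and using (8) proves (6). ∎

### 4.5 Conclusion

If (6) holds and $\sigma<\infty$, right-continuity gives
$$L+(a-\kappa_E)\sigma\le2v(L+\sigma). \tag{10}$$
The chain cannot be empty before $\sigma$.

Suppose $\rho>\kappa_E$. Use the Perron vector and $v=\frac13\min(1,\rho-\kappa_E)$. Then (10) is impossible. So from any state of sufficiently large mass, the chain avoids $\emptyset$ forever with positive probability. Such states are reachable from $\emptyset$: repeat, with fresh compartments, a path producing a species with $w_j>0$. Thus $N$ is transient.

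Next use $w=\mathbf 1$ and $v=1/4$. Now (10) forces $\sigma\ge L/(1+2|a-\kappa_E|)$. The mean time to reach $\emptyset$ from a single compartment $x$ is therefore at least $c^{-1}\log|x|$ for large $|x|$. If $\mu$ has no logarithmic moment, the mean return time to $\emptyset$ is infinite.

Finally, suppose $\rho<\kappa_E$ and $\mu$ has a logarithmic moment. Choose $a\in(\rho,\kappa_E)$. The vector $w=\int_0^\infty e^{-at}e^{tA}\mathbf 1\,dt$ is strictly positive and satisfies $Aw\le aw$. So Theorem 1(c) applies. ∎

## 5. Proof of Theorem 3

We follow the classical second-moment and Kolmogorov methods for branching processes [3]. See [5] for related survival criteria in growth–fragmentation models.

Without mergers, the families of different immigrants are independent. Let $u_t(x)$ be the probability that the family of a compartment $x$ is alive at time $t$. Poisson thinning gives
$$\mathbb P_\emptyset(N_t=\emptyset)=\exp\Big(-\kappa_I\int_0^t\mu(u_s)\,ds\Big). \tag{11}$$
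The state $\emptyset$ is recurrent exactly when this function is not integrable. It is positive recurrent exactly when the function has a positive limit.

For one family, put $H=\sum_ih(x_i)$, $S_p=\sum_ix_i^p$ for integers $p\ge2$, and $r=\varrho-\kappa_E$. The upward jumps of $H$ are bounded, and the total jump rate is at most $cH$. So $\sup_{s\le t}H_s$ has all moments, which justifies the uses of Dynkin's formula below.

The definition of $h$ gives $\mathcal L_0H=rH$. Fragmentation and molecular death do not raise $S_p$, so
$$\mathcal L_0S_p\le c_pH-\tfrac12\kappa_ES_p .$$
Therefore $\mathbb E_xH_t=e^{rt}h(x)$ and, for $r\ge0$,
$$\mathbb E_xS_p(t)\le e^{-\kappa_Et/2}x^p+c_pe^{rt}h(x). \tag{12}$$

### Parts (a) and (b)

If $r<0$, then $u_t\le\min(1,e^{rt}h)$. So $\int_0^\infty u_t\,dt\le(1+\log h)/|r|$, and (11) proves (a).

Let $r\ge0$. The predictable quadratic variation of $H$ has rate at most $c(H+S_2)$. By (12), the martingale $e^{-rt}H_t$ has second moment at most $c_x(1+\int_0^te^{-rs}ds)$. Cauchy–Schwarz gives
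$$u_t(x)\ge\frac{h(x)^2}{c_x\big(1+\int_0^te^{-rs}ds\big)}. \tag{13}$$
For $r>0$, this makes (11) decay exponentially, proving (b).

### Part (c)

Now $r=0$.

**The mean semigroup.** The kernels $\hat P_t(x,y)=P_t(x,y)h(y)/h(x)$ form a Markov semigroup. We use Harris' theorem in the following form [7]. Suppose that a Markov kernel $P$ satisfies $PV\le\gamma V+c$ for some $V\ge0$ and $\gamma<1$, and has a Doeblin minorization on every sublevel set of $V$. Then it has a unique invariant law $\pi$, with $\pi(V)<\infty$, and
$$|P^kg-\pi(g)|\le ce^{-k/c}(1+V)\qquad\text{whenever }|g|\le1+V.$$

Apply this to $\hat P_1$ and $V=x^p/h$, for each $p\ge2$. The drift condition is (12). Sublevel sets are finite, and $\hat P_1(x,z)>0$ for all $x\le z$, by molecular births alone. This gives the minorization.

By uniqueness, $\pi$ is invariant for every $\hat P_t$. So $\nu=\pi/h$ is the required measure, and it has all moments. Taking $p=3$, and using (12) between integer times, gives
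$$|P_tg-\nu(g)h|\le ce^{-t/c}h^3\qquad\text{whenever }|g|\le h^3. \tag{14}$$
Since $\kappa_b>0$, the measure $\nu$ is not concentrated at $0$. Hence $0<\Sigma<\infty$.

**An upper bound for $u_t$.** Let $\alpha>0$. Use $\mathcal L_0H=0$, convexity of the exponential, and the inequality $e^z-1-z\ge z^2/2$ for $z\ge0$ at exits. This gives
$$\mathcal L_0e^{-\alpha H}\ge\tfrac12\kappa_E\alpha^2He^{-\alpha H}.$$
Thus $\exp\big(-2H_s/(\kappa_E(t-s))\big)$ is a bounded submartingale for $s<t$. Letting $s\uparrow t$ gives $1-u_t\ge e^{-2h/(\kappa_Et)}$. Hence
$$u_t\le ch/(1+t). \tag{15}$$

**Asymptotics of $u_t$.** Put
$$\mathcal Bu(x)=F(x)\sum_y\psi(x,y)u(y)u(x-y).$$
The indicator of survival to time $t$ equals the number of compartments alive at $t$, minus the number of earlier fragmentations for which both daughter families are alive at $t$. Taking expectations,
$$u_t=P_t1-\int_0^tP_{t-s}\mathcal Bu_s\,ds .$$
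Consequently $a_t=\nu(u_t)$ satisfies $a_t=\nu(1)-\int_0^t\nu(\mathcal Bu_s)\,ds$.

By (15), $\mathcal Bu_s\le ch^3/(1+s)^2$. Subtracting $a_th$ from $u_t$ and applying (14) gives
$$|u_t-a_th|\le ch^3/(1+t)^2 .$$
Together with (15), this yields $|\mathcal Bu_t-a_t^2\mathcal Bh|\le ch^5/(1+t)^3$. Therefore
$$a_t'=-\Sigma a_t^2+O(t^{-3}).$$
By (13), $a_t\ge c^{-1}/(1+t)$. So $(1/a_t)'=\Sigma+O(1/t)$, and $1/a_t=\Sigma t+O(\log t)$. For $t\ge2$ we conclude that
$$\Big|u_t-\frac h{\Sigma t}\Big|\le c\min\Big(\frac ht,\frac{h^3\log t}{t^2}\Big).$$

Splitting at $t=2h^3$ shows that the integral of the right side over $[2,\infty)$ is at most $ch\log(2h)$. This is $\mu$-integrable by assumption. Hence (11) is bounded above and below by constant multiples of $t^{-\kappa_I\mu(h)/\Sigma}$ for $t\ge2$. This proves (c). ∎

## 6. Proof of Theorem 4

For the chemistry, $0$ and $1$ are absorbing. On $\{2,3,\dots\}$ it is a birth–death chain with death-to-birth ratio $(x-2)/(x-1)$. Since
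$$\sum_{x\ge3}\prod_{y=3}^x\frac{y-2}{y-1}=\sum_{x\ge3}\frac1{x-1}=\infty,$$
it is recurrent, and hence non-explosive. Its reversible measure $1/(x(x-1))$ is summable, so it is positive recurrent.

In a single compartment, the cubic fluctuations suppress the quadratic growth. We show that spreading the molecules over many compartments removes this effect. Explosion caused by branching is also known for self-similar growth–fragmentations [4].

Let $K$ be the number of nonempty compartments. In this section put
$$M=\sum_ix_i,\qquad P=\sum_ix_i(M-x_i),\qquad Q=1-\frac P{M^2}=\frac{\sum_ix_i^2}{M^2},$$
$$a_i=x_i(x_i-1),\qquad b_i=a_i(x_i-2),\qquad A=\sum_ia_i,\qquad B=\sum_ib_i .$$
Then
$$B\le AM\sqrt Q,\qquad \sum_ib_i(M-x_i)\le AP,\qquad \sum_ix_ia_i\ge AMQ,\qquad A\ge\frac{M^2}K-M. \tag{16}$$
The third inequality says that $x$ and $x-1$ have nonnegative covariance under the weights $x_i/M$. The fourth is Cauchy–Schwarz.

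Let $\kappa=2\kappa_F\mathbb E[\xi(1-\xi)]>0$ and $\alpha=\frac14\min(\frac14,\frac\kappa{60})$. Define $V=1$ if $M=0$, and otherwise
$$V=M^{-\alpha}-\frac\alpha{60}PM^{-2-\alpha}+\frac{\alpha^2}3KM^{-1-\alpha}.$$
For $M\ge1$ we have $\frac12M^{-\alpha}\le V\le2M^{-\alpha}$. Put $G=AM^{-1-\alpha}$, and assume from now on that $M$ is large.

**Reactions.** Let $\mathcal R$ be their part of the generator. They raise $M$ by one at rate $A+B$, lower it by one at rate $B$, and preserve $K$. Taylor's formula and (16) give
$$\mathcal RM^{-\alpha}\le\alpha G\big[-1+(1+\alpha)\sqrt Q+O(1/M)\big]\le\alpha G\big[2\alpha-\tfrac12(1-Q)\big],$$
$$\mathcal R(KM^{-1-\alpha})\le3KBM^{-3-\alpha}\le3G .$$

Let $\phi(M)=M^{-2-\alpha}$. A step $\pm1$ in compartment $i$ changes $P$ by $\pm2(M-x_i)$. Hence
$$\mathcal R(P\phi)=P\,\mathcal R\phi+2\sum_i(M-x_i)\big[(a_i+b_i)\phi(M+1)-b_i\phi(M-1)\big].$$
Convexity gives $\mathcal R\phi\ge-3AM^{-3-\alpha}$. Also $\phi(M-1)-\phi(M+1)\le6M^{-3-\alpha}$. By (16),
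$$\mathcal R(P\phi)\ge-15G(1-Q).$$

**Fragmentations.** Splitting $x$ into $y$ and $x-y$ raises $P$ by $2y(x-y)$. The contribution to the drift of $P\phi$ is thus $\kappa\phi\sum_ix_ia_i\ge\kappa GQ$. The contribution to the drift of $KM^{-1-\alpha}$ is at most $\kappa_F$.

**Mergers.** They contribute $-\kappa_CP$ to the drift of $P$, which adds $O(1)$ to $\mathcal LV$. They contribute $-\kappa_C\binom K2$ to the drift of $K$.

**Inflows and exits.** Since $V$ is bounded, inflows and the exit of a largest compartment contribute $O(1)$. Any other exit has $x_i\le M/2$ and raises $V$ by at most $cx_i/M$. These also contribute at most a constant in total.

Adding the contributions,
$$\mathcal LV\le c+\alpha G\Big[3\alpha-\frac{1-Q}4-\frac{\kappa Q}{60}\Big]-\frac{\alpha^2\kappa_C}6K(K-1)M^{-1-\alpha}.$$
The bracket is at most $-\alpha$. By the last inequality in (16) and $K\le M$,
$$\mathcal LV\le c-c^{-1}M^{-\alpha}\Big(\frac MK+\frac{K^2}M\Big)\le c-c^{-1}M^{1/3-\alpha}.$$
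Since $\alpha\le1/16$, there is $M_*\ge1$ such that $\mathcal LV\le-1$ on $\{M\ge M_*\}$.

Start from a state $n$ with $M>4^{1/\alpha}M_*$, and let $\tau$ be the hitting time of $\{M<M_*\}$. Suppose that the chain almost surely does not explode. Dynkin's formula gives $\mathbb E\tau\le V(n)$, so $\tau<\infty$ almost surely. Optional stopping then gives
$$\tfrac12M_*^{-\alpha}\le\mathbb EV(N_\tau)\le V(n)<\tfrac12M_*^{-\alpha},$$
a contradiction. Thus $N$ is explosive. ∎
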